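# Deformation spaces of trees are absolute retracts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guirardel–Levitt and Clay proved that a deformation space of trees is contractible in the Gromov topology, provided one of its trees has finitely generated vertex stabilizers. We remove this hypothesis, for the space and for its closure, and we only require the group to be countable. We also show that every deformation space is locally contractible, and in fact an absolute retract.

## Introduction

Let $G$ be a countable group. To a cocompact action of $G$ on a simplicial tree, Forester [7] attaches a deformation space $\mathcal D$: the set of minimal metric $G$-trees in which exactly the same subgroups have fixed points. Outer space [6], its analogue for free products [11], and spaces of JSJ splittings are of this form.

The set $\mathcal D$ carries two topologies. The weak topology comes from its decomposition into cones. The Gromov topology compares finite pieces of trees. It is the one in which simplicial trees degenerate to $\mathbb R$-trees, and on irreducible trees it amounts to convergence of length functions [15].

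Building on Skora's contraction of outer space [17], Guirardel and Levitt [10, Theorem 6.1] showed that $\mathcal D$ is contractible in the weak topology when $G$ is finitely generated. For the Gromov topology they also assume that some tree in $\mathcal D$ has finitely generated vertex stabilizers. They then prove that $\mathcal D$ is contractible, and that so is its closure $\overline{\mathcal D}$ if $\mathcal D$ is irreducible. Clay [3] independently proved contractibility of irreducible $\mathcal D$ under the same assumption. This assumption may fail even when $G$ is free.

Less is known about local properties. The two topologies agree when the trees are locally finite with finitely generated stabilizers [10, Proposition 5.4], but they differ in general. Bestvina and Horbez [1] proved that the closure of outer space is locally contractible at trees with trivial arc stabilizers, but is not locally $4$-connected in rank at least $4$.

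This leaves three questions about the Gromov topology:

- Is every deformation space contractible?
- Is the closure of every irreducible deformation space contractible?
- Is every deformation space locally contractible, or even an absolute retract?

We answer all three in the affirmative.

## 1. Contents of the paper

Our main result is Theorem 6.1: *for any countable group $G$, every deformation space of cocompact $G$-trees is an absolute retract in the Gromov topology, and its closure is contractible if it is irreducible.* Edge stabilizers may be restricted to any class of subgroups stable under conjugation and under taking subgroups. By [1], the closure need not be an absolute retract.

Section 2 fixes notation. Skora's method requires equivariant maps from a fixed tree to $T$ that depend continuously on $T\in\mathcal D$, hence continuously varying fixed points for *vertex* groups. We show in Section 3 that these need not exist. However, the *edge* groups of a reduced tree always have continuously varying fixed points, except for certain ascending loops. Collapsing these loops gives a tree $S$.

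In Section 4 we unfold $T$. We take one copy of $T$ for each vertex of $S$, glue adjacent copies along a ball centered at the fixed point of the edge group, and let the radius decrease from $\infty$ to $0$. This is in the spirit of Hatcher's surgery flow [12], as described in terms of products of trees in [4]. It ends with a graph of actions over $S$, in the sense of [14].

Each vertex action fixes a point or an end. In Section 5 we encode such actions by ultrametrics and show that they form contractible, locally contractible spaces.

Section 6 combines these facts. To pass from local contractibility to the absolute retract property, we show that $\mathcal D$ is countable-dimensional. In Section 7 we deduce that the fixed point set of any countable group of outer automorphisms in an irreducible $\mathcal D$ is empty or an absolute retract.

## 2. Trees

A *tree* is an $\mathbb R$-tree with an isometric action of a group. We use the following standard facts [2, 5]. Let $\ell(g)$ be the translation length of $g$, let $A_g$ be its axis or fixed point set, and let $\pi_g$ be the projection onto $A_g$. For any point $x$,
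$$d(x,gx)=\ell(g)+2d(x,A_g),\qquad \ell(g)=\max\bigl(0,\,d(x,g^2x)-d(x,gx)\bigr),\tag{1}$$
and $\pi_g(x)\in[x,gx]$. If $A_g\cap A_h=\emptyset$, then $gh$ is hyperbolic. If $g,h$ are hyperbolic and $A_g\cap A_h$ is longer than $\ell(g)+\ell(h)$, then $[g,h]$ is elliptic. If there is a hyperbolic element, the union of all axes is the unique minimal invariant subtree.

We call a tree *simplicial* if it has an invariant simplicial structure with finitely many edge lengths. We subdivide freely, so we may assume that there are no inversions. In a simplicial tree, a subgroup with a bounded orbit is *elliptic*, that is, it fixes a point. A minimal cocompact simplicial tree other than a point has a hyperbolic element, since it collapses to a nontrivial amalgam or an HNN extension.

### Deformation spaces

Let $\mathcal A$ be a class of subgroups of $G$ stable under conjugation and under taking subgroups, for instance the class of all subgroups. Fix a minimal cocompact simplicial $G$-tree, not a point, whose arc stabilizers are in $\mathcal A$. (Cocompactness is automatic if $G$ is finitely generated.) Its *deformation space* $\mathcal D$ is the set of minimal simplicial $G$-trees with the same elliptic subgroups and with arc stabilizers in $\mathcal A$, up to equivariant isometry.

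There are equivariant Lipschitz maps between any two trees of $\mathcal D$, so these trees are all cocompact and equivariantly quasi-isometric. If a non-minimal simplicial tree has the same elliptic subgroups and has arc stabilizers in $\mathcal A$, its minimal subtree belongs to $\mathcal D$.

If the trees of $\mathcal D$ are lines, $\mathcal D$ is an open ray (see [10, Proposition 3.10]), and we disregard this case. Otherwise $\mathcal D$ is either *irreducible* (there are hyperbolic elements with disjoint axes) or *abelian* ($G$ fixes an end).

Let $\mathcal T$ be the set of minimal $G$-trees having a hyperbolic element. In the *Gromov topology*, a basic neighborhood of $T\in\mathcal T$ is given by finite sets $X\subset T$, $B\subset G$ and $\varepsilon>0$. It consists of the trees $T'$ admitting a map $x\mapsto x'$ from $X$ to $T'$ with $|d(x,gy)-d(x',gy')|<\varepsilon$ for all $x,y\in X$ and $g\in B$. By (1), translation lengths are continuous. We write $\overline{\mathcal D}$ for the closure of $\mathcal D$ in $\mathcal T$, and $P\mathcal D$, $P\overline{\mathcal D}$ for the quotients by scaling.

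### Families of trees

Consider trees $Y_z$, all acted on by the same group and indexed by a topological space. A *section* is a choice of a point $x(z)\in Y_z$ for each $z$. A set of sections is *coherent* if $z\mapsto d(x(z),gy(z))$ is continuous for all sections $x,y$ in the set and all $g$.

**Lemma 2.1.** *A coherent set containing $x$ and $y$ remains coherent if one adds:*

1. *a translate $gx$;*
2. *the point of $[x,y]$ at distance $\lambda$ from $x$, where $\lambda$ is continuous and $0\le\lambda\le d(x,y)$;*
3. *the projection $\pi_g(x)$;*
4. *the projection of $x$ onto the common fixed set of $g_1,\dots,g_k$, if this set is never empty.*

*Proof.* The first item is clear. The point $p$ in the second satisfies
$$d(p,w)=\max\bigl(d(x,w)-\lambda,\ d(y,w)-d(x,y)+\lambda\bigr)$$
for every $w$. Apply this first to translates of the given sections, then to translates of $p$. The third item is a special case of the second, by (1). The point in the fourth is $\pi_{g_k}\cdots\pi_{g_1}(x)$. $\square$

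If $\Omega$ is a set with a group action, let $\Delta(\Omega)$ be the space of invariant $0$-hyperbolic pseudo-metrics on $\Omega$, with the topology of pointwise convergence. Each $d\in\Delta(\Omega)$ is induced by an equivariant map from $\Omega$ to a unique tree $Y_d$ spanned by the image. The points of $\Omega$ are coherent sections of the family $(Y_d)$. When $Y_d$ has a hyperbolic element, we denote its minimal subtree by $\mu(d)$.

**Lemma 2.2.** *For a $G$-set $\Omega$, the map $d\mapsto\mu(d)\in\mathcal T$ is continuous on its domain.*

*Proof.* Fix $d_0$ and $\omega\in\Omega$. Any $x\in\mu(d_0)$ lies on the axis of a hyperbolic element $g$, hence on a segment $[g^{-N}\pi_g\omega,\,g^N\pi_g\omega]$. For $d$ near $d_0$, the element $g$ is still hyperbolic, and the point dividing the corresponding segment of $Y_d$ in the same ratio lies in $\mu(d)$. By Lemma 2.1, finitely many such points form a coherent set. $\square$

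## 3. Continuous fixed points

Set $\mathcal X=\overline{\mathcal D}$ if $\mathcal D$ is irreducible, and $\mathcal X=\mathcal D$ if it is abelian.

### A basepoint

As in [10, Section 6], we obtain a basepoint from a pair of axes.

**Lemma 3.1.** *If $A_a\cap A_b$ is empty in every tree of $\mathcal D$, it contains at most one point in every tree of $\overline{\mathcal D}$.*

*Proof.* Suppose it contains distinct points $x,y$ in some $T\in\overline{\mathcal D}$. By (1), trees of $\mathcal D$ near $T$ contain points $x',y'$ at distance about $d(x,y)$ from each other, both arbitrarily close to $A_a$ and to $A_b$. The midpoint of $[x',y']$ then lies in $A_a\cap A_b$. $\square$

**Proposition 3.2.** *There is a point $P\in T$, defined for $T\in\mathcal X$, such that $T\mapsto d(P,gP)$ is continuous for every $g\in G$.*

*Proof.* Suppose $\mathcal D$ is irreducible. Choose a hyperbolic element $g$ and a conjugate $u$ of $g$ whose axes are disjoint in one tree of $\mathcal D$. Then $[g,u]$ is hyperbolic in that tree, hence in all of $\mathcal D$. So in every tree of $\mathcal D$, the projection of $A_u$ to $A_g$ has length at most $2\ell(g)$, and is disjoint from its image under $g^3$. Therefore $u$ and $u'=g^3ug^{-3}$ have disjoint axes in every tree of $\mathcal D$. By Lemma 3.1, for $T\in\mathcal X$ the point
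$$P=\pi_{u'}\pi_u(x)\tag{2}$$
does not depend on $x\in T$.

If $\mathcal D$ is abelian, choose hyperbolic elements $u,u'$ with distinct axes. This property holds throughout $\mathcal D$, since equivariant quasi-isometries identify the spaces of ends. Let $P$ be the endpoint of the ray $A_u\cap A_{u'}$. Then (2) holds whenever $\pi_u(x)\notin A_{u'}$.

A point $x\in T$ defines the element $(h,k)\mapsto d(hx,kx)$ of $\Delta(G)$. By Lemma 2.1, the displacement of $\pi_{u'}\pi_u(x)$ under any element of $G$ is a continuous function on $\Delta(G)$, and the condition $\pi_u(x)\notin A_{u'}$ is open. Every tree near $T$ contains a point defining a nearby element of $\Delta(G)$. The result follows. $\square$

We call *continuous section* any section over $\mathcal X$ obtained from $P$ by the operations of Lemma 2.1. The set of continuous sections is coherent. By Lemma 2.2, the map $T\mapsto (d(P,gP))_{g\in G}$ embeds $\mathcal X$ into $\mathbb R^G$. In particular, $\mathcal X$ is separable and metrizable.

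**Example 3.3.** Let $G=B_1*B_2$ with $B_i$ free of rank $2$. Let $C_i=[B_i,B_i]$ and $K=C_1*C_2$, and let $\mathcal D$ be the unrestricted deformation space of $B_1*_{C_1}K*_{C_2}B_2$. The group $K$ is maximal elliptic and infinitely generated, so no tree of $\mathcal D$ has finitely generated vertex stabilizers.

Write $C_i$ as an increasing union of finitely generated groups $C_i^n$, and set $K_n=C_1^n*C_2$ and $K'_n=C_1*C_2^n$. With edges of length $1$, the trees of
$$B_1*_{C_1}K*_{K_n}K_n*_{C_2}B_2\qquad\text{and}\qquad B_1*_{C_1}K'_n*_{K'_n}K*_{C_2}B_2$$
both converge to the tree of $B_1*_{C_1}K*_KK*_{C_2}B_2$, because any given reduced word involves only finitely many elements of $K$. The unique fixed points of $B_1$ and $K$ are at distance $1$ in the first sequence and at distance $2$ in the second. So one cannot choose fixed points of the vertex groups coherently.

### Edge groups

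From now on we fix an arbitrary tree $T_*\in\mathcal D$. If an edge $e=vw$ satisfies $G_e=G_v$ and $w\notin Gv$, collapsing its orbit does not change the elliptic subgroups [7]. Performing such collapses as long as possible yields a *reduced* tree $T_0\in\mathcal D$. We regard its edges as edges of $T_*$.

If $e=vw$ is an edge of $T_0$ with $G_e=G_v$, then $w=tv$ for some $t\in G$. As there are no inversions, $t$ is hyperbolic and its axis contains $e$.

**Definition 3.4 (exceptional edges, the tree $S$).** An edge $e=vw$ of $T_0$ is *ascending at $v$* if $G_e=G_v\subsetneq G_w$. It is *exceptional* if, moreover, it is the only edge ascending at $v$. We let $S$ be the tree obtained from $T_0$ by collapsing all exceptional edges.

Exceptional edges project to loops of $T_0/G$, at most one at each vertex. Hence a vertex stabilizer $H$ of $S$ is of one of two types:

- *Elliptic type:* $H$ is elliptic in $\mathcal D$.
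- *Ascending type:* $H=\langle C,t\rangle$ is an ascending HNN extension, with $C\in\mathcal A$ and $C\subsetneq tCt^{-1}$. A subgroup of $H$ is elliptic in $\mathcal D$ if and only if it is conjugate in $H$ into $C$.

Suppose a group of ascending type acts on a tree with $C$ elliptic and $t$ hyperbolic. The fixed set of $C$ is mapped into itself by $t$, so it contains a ray to the attracting end of $t$. Thus $H$ fixes that end. In particular, $S$ is not a point if $\mathcal D$ is irreducible.

**Proposition 3.5.** *There are continuous sections $x_e$, indexed by the edges of $S$, such that $x_{ge}=gx_e$ for all $g\in G$, and $x_e(T_*)$ is the midpoint of $e$.*

*Proof.* It suffices to find, for one edge $e=vw$ of $T_0$ in each non-exceptional orbit, a continuous section fixed by $G_e$ with the required value at $T_*$. By continuity, we need only check that it is fixed in trees of $\mathcal D$.

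First suppose $G_e=G_v=G_w$, and write $w=tv$. Then $t$ normalizes $G_e$. In any $T\in\mathcal D$ the fixed set of $G_e$ is $t$-invariant, so it contains $A_t$. For some $N$, the midpoint of $e$ in $T_*$ lies on $[t^{-N}\pi_tP,\,t^N\pi_tP]$. Let $x_e(T)$ divide the corresponding segment of $T$ in the same ratio.

In the remaining cases, there are $a,b\in G$ such that $\langle G_e,a\rangle$ and $\langle G_e,b\rangle$ are elliptic, and the fixed sets of $a$ and $b$ in $T_0$ lie on opposite sides of $e$:

- If $G_e\ne G_v$ and $G_e\neq G_w$, take $a\in G_v\setminus G_e$ and $b\in G_w\setminus G_e$.
- If $e$ is ascending at $v$, there is another edge $vw'$ ascending at $v$. Take $a\in G_{w'}\setminus G_v$ and $b\in G_w\setminus G_v$.

The element $ab$ is hyperbolic, so $A_a$ and $A_b$ are disjoint in every $T\in\mathcal D$. The group $G_e$ fixes a point in each of them, hence fixes the bridge between them. The endpoints of this bridge are the continuous sections $\pi_a\pi_bP$ and $\pi_b\pi_aP$. In $T_*$ the bridge contains $e$. Let $x_e(T)$ divide it in the same ratio as the midpoint of $e$ does in $T_*$. $\square$

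## 4. Unfolding

In this section $S$ is not a point, and $E$ is its set of non-oriented edges.

Let $T\in\mathcal X$ and $r\in[0,\infty]$. For $e\in E$, let $B_e\subset T$ be the closed ball of radius $r$ centered at $x_e$. Take a copy $T\times\{v\}$ of $T$ for each vertex $v$ of $S$. For each edge $e=vw$, identify $(y,v)$ with $(y,w)$ for all $y\in B_e$.

Gluing two $\mathbb R$-trees along a common closed subtree gives an $\mathbb R$-tree in which both embed as closed subtrees. Since the copies are glued in the pattern of the tree $S$, we obtain an $\mathbb R$-tree $Z$. The group $G$ acts on it diagonally, and the projection $p:Z\to T$ is equivariant and isometric on each copy.

An edge $e=vw$ marks the point $(x_e,v)=(x_e,w)$ of $Z$. The distances between these points define $d^r_T\in\Delta(E)$. Elements hyperbolic in $T$ are hyperbolic in $Z$, so we may set
$$\Phi(T,r)=\mu(d_T^r).$$
This is the minimal subtree of $Z$.

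**Proposition 4.1.** *The map $\Phi:\mathcal X\times[0,\infty]\to\mathcal T$ is continuous, and:*

1. *$\Phi(T,\infty)=T$ for all $T$;*
2. *$\Phi(T_*,r)=T_*$ for all $r$;*
3. *$\Phi(T,r)\in\mathcal D$ if $T\in\mathcal D$.*

*Proof.* Let $e_0,\dots,e_n$ be a geodesic edge path in $S$, with $n\ge1$. Set $y_0=x_{e_0}$ and $y_n=x_{e_n}$. For $0<i<n$, let $y_i$ be the projection of $y_{i-1}$ onto $B_{e_i}$. The two sides of $e_i$ define subtrees of $Z$ meeting exactly along $B_{e_i}$, so
$$d_T^r(e_0,e_n)=\sum_{i=1}^n d(y_{i-1},y_i).$$
For $0<i<n$, the point $y_i$ lies on $[x_{e_i},y_{i-1}]$, at distance $\min(r,d(x_{e_i},y_{i-1}))$ from $x_{e_i}$. By Lemma 2.1, $d^r_T$ is continuous in $(T,r)\in\mathcal X\times[0,\infty]$. By Lemma 2.2, so is $\Phi$.

For $r=\infty$ we have $Z=T$, which gives Assertion 1. For every $r$,
$$d(x_{e_0},x_{e_n})=d^\infty_T(e_0,e_n)\le d^r_T(e_0,e_n)\le d^0_T(e_0,e_n)=\sum_{i=1}^n d(x_{e_{i-1}},x_{e_i}).\tag{3}$$
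In $T_*$ the points $x_{e_i}$ are aligned in this order, so equality holds throughout. This gives Assertion 2.

Now let $T\in\mathcal D$ and $r<\infty$. Subdivide $T$ at the points $x_e$. Only finitely many sums of edge lengths are at most $r$, so the points at distance $r$ from some $x_e$ form finitely many orbits. After subdividing there too, the balls $B_e$ are subcomplexes. Then $Z$ is simplicial and $p$ maps edges to edges, so arc stabilizers of $Z$ are in $\mathcal A$.

A subgroup elliptic in $Z$ is elliptic in $T$. Conversely, a subgroup elliptic in $\mathcal D$ fixes a point $y\in T$ and a vertex $v\in S$, so it fixes $(y,v)$. This gives Assertion 3. $\square$

### Graphs of actions

For a vertex $v$ of $S$, let $H_v$ be its stabilizer and $\Omega_v$ the set of incident edges. The set $\Omega_v$ has finitely many $H_v$-orbits.

Let $\delta=(\delta_v)$ be an equivariant family with $\delta_v\in\Delta(\Omega_v)$, and let $\varepsilon\ge0$. Take the disjoint union of the trees $Y_{\delta_v}$. For each edge $e=vw$, join the two points marked $e$ by a segment of length $\varepsilon$. The midpoints of these segments define $d[\delta,\varepsilon]\in\Delta(E)$, given on a geodesic edge path by
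$$d[\delta,\varepsilon](e_0,e_n)=n\varepsilon+\sum_{i=1}^n\delta(e_{i-1},e_i).$$
Set $\Psi(\delta,\varepsilon)=\mu(d[\delta,\varepsilon])$. The map $\Psi$ is continuous on its domain. This domain contains all pairs with $\varepsilon>0$, since the tree we have built then collapses onto $S$.

For $T\in\mathcal X$, define $\delta(T)$ by $\delta(T)_v(e,e')=d(x_e,x_{e'})$. It depends continuously on $T$, and (3) shows that
$$\Phi(T,0)=\Psi(\delta(T),0).\tag{4}$$

**Definition 4.2 (vertex spaces).** Let $H$ be a vertex stabilizer of $S$, and $\Omega$ a nonempty countable $H$-set with finitely many orbits. Let $\mathcal E(H,\Omega)\subset\Delta(\Omega)$ consist of those $\delta$ such that:

- $Y_\delta$ is simplicial, with the points of $\Omega$ among its vertices;
- its arc stabilizers are in $\mathcal A$;
- a subgroup of $H$ is elliptic in $Y_\delta$ if and only if it is elliptic in $\mathcal D$.

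This definition also makes sense if $S$ is a point. When it is not, let $\mathcal E$ be the product of the spaces $\mathcal E(H_v,\Omega_v)$ over a set of representatives for the orbits of vertices. We view its elements as equivariant families.

**Lemma 4.3.** *If $T\in\mathcal D$, then $\delta(T)\in\mathcal E$. If $\delta\in\mathcal E$ and $\varepsilon>0$, then $\Psi(\delta,\varepsilon)\in\mathcal D$.*

*Proof.* The tree $Y_{\delta(T)_v}$ is an $H_v$-invariant subcomplex of $T$ subdivided at the points $x_e$. This gives the first assertion.

For the second, the tree built from $(\delta,\varepsilon)$ is simplicial. Each of its edges lies in some $Y_{\delta_v}$ or corresponds to an edge of $S$, so has stabilizer in $\mathcal A$. A subgroup is elliptic in it if and only if it is contained in some $H_v$ and elliptic in $Y_{\delta_v}$. These are exactly the elliptic subgroups of $\mathcal D$. $\square$

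## 5. Vertex spaces

A space is *locally contractible* if every neighborhood $U$ of a point contains a neighborhood $V$ of that point such that the inclusion $V\to U$ is null-homotopic. This property passes to finite products and to retracts.

**Proposition 5.1.** *Every nonempty space $\mathcal E(H,\Omega)$ is contractible and locally contractible.*

The proof takes up this section. We fix $\omega\in\Omega$ and distinguish three cases: $H$ is of ascending type, $H$ is elliptic and not in $\mathcal A$, or $H$ is elliptic and in $\mathcal A$.

### Ultrametrics

Given a homomorphism $\chi:H\to\mathbb R$, let $M(\chi)$ be the set of symmetric functions $m:\Omega\times\Omega\to\mathbb R$ such that
$$m(x,z)\le\max(m(x,y),m(y,z)),\qquad m(hx,hy)=m(x,y)+\chi(h).$$
In particular $m(x,x)\le m(x,y)$.

Such an $m$ defines a tree $\widehat Y_m$. Take the vertical rays $\{x\}\times[m(x,x),\infty)$ for $x\in\Omega$, and identify $(x,\lambda)$ with $(y,\lambda)$ when $\lambda\ge m(x,y)$. The action is $h(x,\lambda)=(hx,\lambda+\chi(h))$. The origins of the rays are at distances
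$$\delta_m(x,y)=2m(x,y)-m(x,x)-m(y,y),$$
and they span the subtree $Y_{\delta_m}$. This subtree is simplicial if $m$ takes finitely many values, or if $\chi(H)=\mathbb Z$ and the values of $m$ lie in finitely many cosets of $\mathbb Z$.

Conversely, let $\delta\in\Delta(\Omega)$. Let $b$ be either a Busemann function on $Y_\delta$ increasing towards an $H$-fixed end, or a constant minus the distance to an $H$-fixed point. Then
$$m_\delta(x,y)=\tfrac12\bigl(\delta(x,y)+b(x)+b(y)\bigr)\tag{5}$$
is the value of $b$ at the point where the paths from $x$ and $y$ to that end or point merge. It belongs to $M(\chi)$, where $\chi(h)=b(hx)-b(x)$, and $\delta_{m_\delta}=\delta$.

Suppose that we have chosen $b$ for all $\delta$ in some set, with the same $\chi$, so that $b(x)$ is continuous in $\delta$ for each $x\in\Omega$. For $s\in[-\infty,\infty]$, write $s^\pm=\max(\pm s,0)$ and define
$$L(\delta,\delta',s)=\delta_m,\qquad\text{where}\quad m=\max(m_\delta-s^+,\ m_{\delta'}-s^-)\in M(\chi).\tag{6}$$
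The map $L$ is continuous for pointwise convergence, and
$$L(\delta,\delta',-\infty)=\delta,\qquad L(\delta,\delta',\infty)=\delta',\qquad L(\delta,\delta,s)=\delta .$$
If $L$ takes its values in the given set, that set is contractible. It is also locally contractible, by the last identity and compactness of $[-\infty,\infty]$. This is how we treat the first two cases.

### Ascending type

Let $H=\langle C,t\rangle$, and let $\chi:H\to\mathbb Z$ send $C$ to $0$ and $t$ to $1$. Scaling shows that $\mathcal E(H,\Omega)\simeq\mathcal E^1\times(0,\infty)$, where $\mathcal E^1$ is defined by $\ell(t)=1$.

For $\delta\in\mathcal E^1$, the group $H$ fixes the attracting end of $t$. Let $b$ be the Busemann function increasing towards this end, with $b(\omega)=0$. For any integer $N>\delta(x,\omega)$,
$$b(x)=\delta(\omega,t^N\omega)-\delta(x,t^N\omega),$$
so $b(x)$ is continuous in $\delta$.

The values of $m_\delta$ lie in finitely many cosets of $\mathbb Z$. Indeed, $\Omega$ has finitely many orbits, and the ray from a given point to the fixed end joins $A_t$ after finitely many edges and is then $t$-periodic. So for finite $s$, the function $m$ of (6) defines a simplicial tree, in which $\ell(t)=1$.

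A subgroup $K$ is elliptic in this tree if and only if $\chi(K)=0$ and $m(\omega,K\omega)$ is bounded above. This holds for $m$ if and only if it holds for both $m_\delta$ and $m_{\delta'}$. Thus the elliptic subgroups are the required ones. They are conjugate into $C$, so arc stabilizers are in $\mathcal A$. Hence $L$ takes its values in $\mathcal E^1$.

### Elliptic groups not in $\mathcal A$

For $\delta\in\mathcal E(H,\Omega)$, the group $H$ fixes no edge of $Y_\delta$, so it has a unique fixed point $o$. Set $b(x)=d(o,\omega)-d(o,x)$. We claim that $b(x)$ is continuous in $\delta$, although $d(o,x)$ need not be.

Fix $\delta_0$ and $x$. Choose $h_1,h_2\in H$ whose common fixed set in $Y_{\delta_0}$ meets $[o,x]\cup[o,\omega]$ only at $o$. For any $\delta$, let $\bar x,\bar\omega$ be the projections of $x,\omega$ onto the common fixed set of $h_1,h_2$. This set contains $o$, so
$$\bigl|\,b(x)-d(\omega,\bar\omega)+d(x,\bar x)\,\bigr|=|d(\bar\omega,o)-d(\bar x,o)|\le d(\bar\omega,\bar x).$$
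By Lemma 2.1, the distances $d(\omega,\bar\omega)$, $d(x,\bar x)$ and $d(\bar\omega,\bar x)$ are continuous in $\delta$. The last one vanishes at $\delta_0$. This proves the claim.

Since $Y_\delta$ is bounded and simplicial, $m_\delta$ takes finitely many values. So does the function $m$ of (6). Thus $Y_{\delta_m}$ is simplicial and $H$ is elliptic in it.

It remains to check arc stabilizers when $s$ is finite. Every arc of $Y_{\delta_m}$ contains a vertical arc $\{x\}\times[\lambda,\lambda']$ with $m(x,x)\le\lambda<\lambda'\le m(x,y)$ for some $y\in\Omega$. By symmetry we may assume $m(x,y)=m_\delta(x,y)-s^+$. If $h$ fixes this arc, then $m(x,hx)\le\lambda$, so $m_\delta(x,hx)\le\lambda+s^+$. Therefore $h$ fixes the arc $\{x\}\times[\lambda+s^+,\lambda'+s^+]$ of $\widehat Y_{m_\delta}$. This arc is contained in $[x,y]\subset Y_\delta$, so its stabilizer is in $\mathcal A$. Hence $L$ takes its values in $\mathcal E(H,\Omega)$.

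### Elliptic groups in $\mathcal A$

Now there is no condition on arc stabilizers, and scaling to $0$ contracts $\mathcal E(H,\Omega)$. For local contractibility we cannot expect a continuous choice of $b$, because of the phenomenon seen in Example 3.3. We use approximate fixed points instead.

Write $\Omega$ as an increasing union of finite sets $W_1\subset W_2\subset\cdots$, with $W_1$ meeting every orbit. Choose finite sets $\Sigma_1\subset\Sigma_2\subset\cdots$ in $H$ such that any two points of $W_n$ in the same orbit are related by an element of $\Sigma_n$.

Let $c:\Omega\times\Omega\to(-\infty,0]$ be symmetric with finite support. Define its invariant subdominant ultrametric by
$$\bar c(x,y)=\min\ \max_{1\le i\le k}c(h_ix_{i-1},h_ix_i),$$
where the minimum is over all chains $x=x_0,\dots,x_k=y$ with $k\ge1$ and all $h_i\in H$. This is the largest element of $M(0)$ bounded above by $c$. It takes finitely many values, so
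$$R(c):=\delta_{\bar c}$$
belongs to $\mathcal E(H,\Omega)$. The map $c\mapsto\bar c$ is $1$-Lipschitz for the supremum norm, so $R$ is $4$-Lipschitz.

Given $\delta\in\mathcal E(H,\Omega)$ and $\rho\in Y_\delta$, write $(x|y)_\rho=d(\rho,[x,y])$ for the Gromov product. Let $c_{n,\rho}(x,y)$ be $-(x|y)_\rho$ on $W_n\times W_n$, and $0$ elsewhere.

**Lemma 5.2.** *Suppose that $n\le n'$, that $\rho$ is fixed by $\Sigma_{n'}$, and that $c$ is symmetric with $c_{n',\rho}\le c\le c_{n,\rho}$. Then $R(c)=\delta$ on $W_n\times W_n$.*

*Proof.* Let $o\in Y_\delta$ be fixed by $H$. For $x\in W_{n'}$, let $\alpha(x)=(x|o)_\rho$. This is the distance from $\rho$ to the projection of $x$ onto $[\rho,o]$. It depends only on the orbit of $x$, since this is true of $d(\rho,x)$ and $d(o,x)$. Extend $\alpha$ to an invariant function on $\Omega$, and set
$$\beta(x,y)=\begin{cases}\min(\alpha(x),\alpha(y))&\text{if }\alpha(x)\ne\alpha(y),\\[2pt] \alpha(x)+\max\bigl(0,\ (x|y)_o-d(\rho,o)+\alpha(x)\bigr)&\text{if }\alpha(x)=\alpha(y).\end{cases}$$
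The function $\beta$ is symmetric, invariant and nonnegative. Considering projections onto $[\rho,o]$ shows that $\beta(x,y)=(x|y)_\rho$ for $x,y\in W_{n'}$.

We check that $\beta(x,z)\ge\min(\beta(x,y),\beta(y,z))$. If $\alpha(x)=\alpha(y)=\alpha(z)$, this follows from the same inequality for $(\cdot|\cdot)_o$. Otherwise the right-hand side equals $\min(\alpha(x),\alpha(y),\alpha(z))$, which is at most $\beta(x,z)$.

Thus $-\beta\in M(0)$ and $-\beta\le c_{n',\rho}\le c$. By maximality, $-\beta\le\bar c\le c_{n,\rho}$. The two bounds agree on $W_n\times W_n$, so $\bar c(x,y)=-(x|y)_\rho$ there, and the lemma follows. $\square$

Let $\rho_n(\delta)$ be the projection of $\omega$ onto the fixed set of $\Sigma_n$. These sections are coherent by Lemma 2.1. Define $c^s(\delta)$ for $s\in[1,\infty)$ as follows:

- On $[n,n+\frac12]$, take $c_{n,\rho}$, with $\rho$ moving linearly from $\rho_n$ to $\rho_{n+1}$. This $\rho$ is fixed by $\Sigma_n$.
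- On $[n+\frac12,n+1]$, interpolate linearly from $c_{n,\rho_{n+1}}$ to $c_{n+1,\rho_{n+1}}$.

Then $\theta_s(\delta)=R(c^s(\delta))$ is continuous in $(\delta,s)$. By Lemma 5.2, it agrees with $\delta$ on $W_n\times W_n$ for all $s\ge n$. So $\theta$ extends continuously to $s=\infty$ by $\theta_\infty(\delta)=\delta$.

Now consider a basic neighborhood
$$U=\{\delta:\ |\delta-\delta_0|<\eta\ \text{ on }W_n\times W_n\}$$
of $\delta_0$. Let $V$ be the neighborhood of $\delta_0$ consisting of those $\delta\in U$ with $\|c^n(\delta)-c^n(\delta_0)\|_\infty<\eta/4$. As $s$ decreases from $\infty$ to $n$, the map $\theta_s$ moves $V$ within $U$. We continue with the homotopy
$$R\bigl((1-\lambda)c^n(\delta)+\lambda c^n(\delta_0)\bigr),\qquad 0\le\lambda\le1.$$
It stays at uniform distance less than $\eta$ from $\theta_n(\delta_0)$, which agrees with $\delta_0$ on $W_n\times W_n$. So it stays in $U$, and it ends with a constant map. This completes the proof of Proposition 5.1. $\square$

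## 6. Contractibility

An *absolute retract* is a metrizable space which is a retract of every metrizable space containing it as a closed subset.

**Theorem 6.1.** *Let $G$ be a countable group, and let $\mathcal D$ be a deformation space of cocompact $G$-trees, with edge stabilizers in any class $\mathcal A$ as in Section 2. In the Gromov topology:*

1. *$\mathcal D$ is contractible and locally contractible.*
2. *$\mathcal D$ is an absolute retract.*
3. *If $\mathcal D$ is irreducible, its closure $\overline{\mathcal D}$ is contractible.*

*The corresponding statements hold for $P\mathcal D$ and $P\overline{\mathcal D}$.*

Normalizing the translation length of a hyperbolic element identifies $P\mathcal D$ with a retract of $\mathcal D$. So Assertions 1 and 2 pass to $P\mathcal D$.

### Global and local contractions

First suppose that $S$ is a point, so that $G$ is itself of ascending type. Send $T\in\mathcal D$ to the pseudo-metric $(g,h)\mapsto d(gP,hP)$. This is a continuous map $\mathcal D\to\mathcal E(G,G)$, with continuous left inverse $\mu:\mathcal E(G,G)\to\mathcal D$. Thus $\mathcal D$ is a retract of $\mathcal E(G,G)$, and Assertion 1 follows from Proposition 5.1.

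Now suppose that $S$ is not a point. Follow $\Phi(T,r)$ as $r$ decreases from $\infty$ to $0$, and then $\Psi(\delta(T),s)$ as $s$ increases from $0$ to $1$. By Proposition 4.1, equation (4) and Lemma 4.3, this is a homotopy within $\mathcal D$. It joins the identity to the composition
$$\mathcal D\xrightarrow{\ \delta\ }\mathcal E\xrightarrow{\ \Psi(\cdot,1)\ }\mathcal D.$$
Since $\mathcal E$ is contractible by Proposition 5.1, so is $\mathcal D$.

Recall that $T_*$ was an arbitrary tree of $\mathcal D$. Let $U$ be an open neighborhood of $T_*$ in $\mathcal D$. Since $\Psi(\delta(T_*),0)=T_*$, there is $\varepsilon>0$ such that $\Psi(\delta(T_*),s)\in U$ for $0\le s\le\varepsilon$. The set
$$U'=\{\delta\in\mathcal E:\Psi(\delta,\varepsilon)\in U\}$$
is a neighborhood of $\delta(T_*)$. By Proposition 5.1, it contains a neighborhood $V'$ of $\delta(T_*)$ such that $V'\to U'$ is null-homotopic.

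By Assertion 2 of Proposition 4.1 and compactness of intervals, there is a neighborhood $V$ of $T_*$ such that every $T\in V$ satisfies
$$\Phi(T,[0,\infty])\subset U,\qquad \Psi(\delta(T),[0,\varepsilon])\subset U,\qquad \delta(T)\in V'.$$
The inclusion $V\to U$ is then homotopic to a map factoring through $V'\to U'$, so it is null-homotopic. This proves Assertion 1.

### The absolute retract property

Local contractibility alone does not make an infinite-dimensional space an absolute neighborhood retract. We use the following extension of a theorem of Haver [13]; see Gresham [9], or [16, Section 6.10].

**Theorem 6.2.** *A locally contractible metrizable space which is a countable union of zero-dimensional subspaces is an absolute neighborhood retract.*

A contractible absolute neighborhood retract is an absolute retract. So Assertion 2 follows from the next lemma. The idea of controlling dimension by $\mathbb Q$-rank is due to Gaboriau and Levitt [8].

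**Lemma 6.3.** *The space $\mathcal D$ is a countable union of zero-dimensional subspaces.*

*Proof.* Embed $\mathcal D$ in $\mathbb R^G$ by $T\mapsto(d(P,gP))_g$. After subdivision at the orbit of $P$, a tree of $\mathcal D$ has finitely many edge lengths. Its coordinates therefore span a finite-dimensional $\mathbb Q$-vector space.

For a finite set $I\subset G$, let $X_I$ be the set of $z\in\mathbb R^G$ such that $1$ and the $z_i$, $i\in I$, form a basis of the $\mathbb Q$-span of $1$ and all coordinates of $z$. These countably many sets cover $\mathcal D$.

Let $X_{I,g}$ be the image of $X_I$ under $z\mapsto((z_i)_{i\in I},z_g)$. It is contained in the union of the graphs of the rational affine functions on $(\mathbb R\setminus\mathbb Q)^I$. There are countably many such graphs, and each is zero-dimensional and closed in $(\mathbb R\setminus\mathbb Q)^I\times\mathbb R$. By the countable closed sum theorem, $X_{I,g}$ is zero-dimensional. Since $X_I$ embeds in $\prod_gX_{I,g}$, it is zero-dimensional as well. $\square$

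### The closure

Suppose $\mathcal D$ is irreducible, so that $S$ is not a point. For $T\in\overline{\mathcal D}$, follow $\Phi(T,r)$ as $r$ decreases from $\infty$ to $0$, and then
$$\Psi\bigl((1-s)\delta(T),\,s\bigr),\qquad 0\le s\le1.$$
This is a continuous homotopy with values in $\mathcal T$. It ends with the constant map equal to $S$, with edges of length $1$. For $T\in\mathcal D$ it stays in $\mathcal D$ as long as $s<1$. By continuity, all its values lie in $\overline{\mathcal D}$. So $\overline{\mathcal D}$ is contractible.

For $P\overline{\mathcal D}$ we need a homotopy compatible with scaling. Enumerate $G$ as $g_0,g_1,\dots$ and set
$$\sigma(T,s)=\sum_{n\ge0}\max(0,s-n)\,\ell_T(g_n),\qquad \sigma(T,\infty)=\infty .$$
Every $T$ has a hyperbolic element, so $\sigma:\overline{\mathcal D}\times[0,\infty]\to[0,\infty]$ is continuous. It is homogeneous of degree $1$ in $T$ and vanishes for $s=0$.

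The sections $x_e$ were defined by projections and ratios, so they are unaffected by scaling. Hence the projective classes of
$$\Phi(T,\sigma(T,s))\qquad\text{and}\qquad\Psi(\delta(T),\sigma(T,s))$$
depend only on $s$ and the projective class of $T$. The second extends continuously to $s=\infty$ with value $[S]$, because $\Psi(\delta,\sigma)$ is homothetic to $\Psi(\delta/\sigma,1)$ when $\sigma>0$. These two homotopies agree at $s=0$, and together they contract $P\overline{\mathcal D}$. This completes the proof of Theorem 6.1. $\square$

**Remark 6.4.** Assertion 3 cannot be strengthened to local contractibility. For outer space of rank at least $4$, the closure is not locally $4$-connected [1, Theorem 1].

## 7. Applications to automorphisms

The group $\operatorname{Out}(G)$ acts on $\mathcal T$ by precomposition. Guirardel and Levitt [10, Theorem 8.3] prove that a nonempty fixed point set of a *finitely generated* subgroup $F$ in an irreducible $\mathcal D$ is contractible. In the Gromov topology they again assume finitely generated vertex stabilizers. They identify the fixed point set with a deformation space for an extension of $G$. Since Theorem 6.1 applies to all countable groups, the same idea now gives more.

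**Corollary 7.1.** *Let $\mathcal D$ be irreducible, and let $F\subset\operatorname{Out}(G)$ be a countable subgroup (any subgroup, if $G$ is finitely generated). The set $\mathcal D^F$ of trees of $\mathcal D$ fixed by $F$ is empty or an absolute retract in the Gromov topology.*

*Proof.* Assume $\mathcal D^F\ne\emptyset$. Let $\widehat G$ be the preimage of $F$ in $\operatorname{Aut}(G)$, a countable group. Let $T\in\mathcal D^F$. Each $\alpha\in\widehat G$ is represented by an isometry of $T$ with $\alpha(gx)=\alpha(g)\alpha(x)$. This isometry is unique, because a $G$-equivariant isometry of $T$ fixes $P$ and its orbit. So $T$ becomes a $\widehat G$-tree $\widehat T$, on which the inner automorphism $i_g$ acts as $g$.

By (2), we have $\alpha P=\pi_{\alpha(u')}\pi_{\alpha(u)}(P)$. Lemmas 2.1 and 2.2 then show that $T\mapsto\widehat T$ is continuous. Its inverse, restriction of the action, is clearly continuous.

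We check that all the trees $\widehat T$ have the same elliptic subgroups. Let $f:T\to T'$ be a $G$-equivariant $\kappa$-Lipschitz map between trees of $\mathcal D^F$, with basepoints $P$ and $P'$. For any $\alpha\in\widehat G$, the point $\alpha^{-1}f(\alpha P)$ is moved at most $\kappa\, d(P,uP)$ by $u$, and at most $\kappa\, d(P,u'P)$ by $u'$. As $u$ and $u'$ have disjoint axes, this point stays within a bounded distance of $P'$. So $d(f(\alpha P),\alpha P')$ is bounded independently of $\alpha$. A subgroup of $\widehat G$ with a bounded orbit in $T$ therefore has one in $T'$, and conversely by symmetry.

Let $\widehat{\mathcal A}$ consist of the subgroups $K\subset\widehat G$ such that $\{g\in G: i_g\in\alpha K\alpha^{-1}\}\in\mathcal A$ for all $\alpha\in\widehat G$. The trees $\widehat T$ all lie in one deformation space $\widehat{\mathcal D}$ with arc stabilizers in $\widehat{\mathcal A}$.

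Conversely, view a tree of $\widehat{\mathcal D}$ as a $G$-tree. It has the elliptic subgroups of $\mathcal D$, and its arc stabilizers are in $\mathcal A$. Its minimal $G$-subtree is $\widehat G$-invariant by normality of the group of inner automorphisms, so is the whole tree. It therefore belongs to $\mathcal D^F$.

Thus $\mathcal D^F$ is homeomorphic to $\widehat{\mathcal D}$, and Theorem 6.1 applies. $\square$
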